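\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\DiGraph}{\mathsf{DiGraph}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bd}{\partial}
\newcommand{\gtimes}{\mathbin{\square}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short construction of the cofibration category\\ of digraphs for path homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Carranza, Doherty, Kapulkin, Opie, Sarazola, and Wong that path homology isomorphisms are the weak equivalences of a cofibration category of directed graphs. Excision is proved by writing down an inverse to the excision map in terms of the classical prism operator.
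\end{abstract}

\section*{Introduction}

Path homology is an invariant of directed graphs, or digraphs, due to Grigor'yan, Lin, Muranov, and Yau \cite{GLMY12}. It is homotopy invariant \cite{GLMY14}, satisfies versions of the Eilenberg--Steenrod axioms \cite{GJMY}, and is tied to magnitude homology by a spectral sequence \cite{Asao}. Its chain complex $\Omega(X)$ consists of those linear combinations of directed paths in $X$ whose boundaries are again combinations of paths. This complex comes with no preferred generators, which makes it hard to follow when digraphs are glued together.

Carranza, Doherty, Kapulkin, Opie, Sarazola, and Wong \cite{CDKOSW} found a class of subgraph inclusions along which gluing is well behaved, and expressed this in the language of cofibration categories \cite{Brown,Szumilo}. The purpose of this paper is to give a simple proof of their result, with the same cofibrations and for arbitrary coefficients.

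\begin{theorem*}[cf.~Theorem~\ref{main}]
Over any ring, the cofibrations of \cite{CDKOSW} and the path homology isomorphisms make the category of digraphs into a cofibration category.
\end{theorem*}

The difficulty lies in excision: if $B\subseteq Y$ is a pushout of a cofibration $A\subseteq X$, one must show that $\Omega(X)/\Omega(A)\to\Omega(Y)/\Omega(B)$ is an isomorphism. A cofibration comes with a projection $\pi$ of the vertices of $X$ onto $A$. Although $\pi$ need not be a map of digraphs, there is a prism operator $P$ from the identity to $\pi$, and our key observation is that \emph{$P$ vanishes on every path that meets $A$}. Write $\rho$ for the operator that discards all terms meeting $A$. For $\omega\in\Omega(X)$, the prism identity then reads
\[
\omega=\pi\omega-\bd P\rho\omega-P\rho\bd\omega .
\]
Thus, modulo chains in $A$, we recover $\omega$ from the parts of $\omega$ and $\bd\omega$ that lie outside $A$. A pushout does not change the complement of $A$, and so this formula supplies the inverse of the excision map. The same prism identity takes care of the cylinder axiom, and the remaining axioms come down to the triangle inequality.

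\textbf{Related work.}
The closest earlier argument is the original one \cite{CDKOSW}. There the relative complex is identified with a mapping cone, and surjectivity of the comparison map is proved by regrouping the terms of an arbitrary chain in a series of nested inductions. We owe several ingredients to that paper. Its operator $L^0$ is the restriction of $P$ to chains outside $A$, our Lemma~\ref{allowed} is a form of its lemmas on $L^0$, we use its cylinder, and Section~\ref{sec:cof} reproves its closure properties of cofibrations. What we add is the reconstruction formula above and the resulting inverse. These replace the mapping cone, its auxiliary complexes, and both regrouping lemmas. We also have no need for the K\"unneth theorem.

A second route is due to Hepworth and Roff \cite{HR}. They prove excision for magnitude homology, and hence for all later pages of the magnitude-path spectral sequence, from which path homology is recovered by Asao's theorem \cite{Asao}. They obtain in this way a finer cofibration category, for bigraded path homology. Livernet, Roff, and Whitehouse \cite{LRW} construct Brown categories of metric spaces for the later pages too, and one of digraphs with a different class of cofibrations. We do not address these refinements, and our proof uses no magnitude homology, filtered complexes, or spectral sequences.

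The projection condition in the definition of a cofibration goes back to \cite{Leinster,HW}. We phrase it in terms of gates \cite{DS}, as Bottinelli and Kaiser \cite{BK} do for undirected graphs.

\textbf{Organization.}
Section~\ref{sec:prelim} fixes the definitions and recalls the prism identity. Section~\ref{sec:cof} treats cofibrations and their closure properties, and Section~\ref{sec:exc} proves excision. The axioms are verified in Section~\ref{sec:main}. Nothing beyond elementary homological algebra is assumed.

\section{Preliminaries}\label{sec:prelim}

This section collects standard material on digraphs, path homology, and cofibration categories. We fix a ring $R$ throughout.

\subsection*{Digraphs}

A \emph{digraph} is a set of vertices with a reflexive relation $\to$, whose instances are called \emph{edges}. A \emph{digraph map} is a function preserving this relation. The resulting category $\DiGraph$ is cocomplete: one takes the colimit of the vertex sets, with the images of edges as its edges.

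A \emph{path} of length $n$ is a tuple $x_0\cdots x_n$ with $x_{i-1}\to x_i$ for $1\le i\le n$. Let $d(x,y)\in\mathbb N\cup\{\infty\}$ be the least length of a path from $x$ to $y$. This distance satisfies the triangle inequality, and digraph maps do not increase it.

Let $A\subseteq X$ be an induced subgraph, and let $U$ be the induced subgraph on the remaining vertices. The pushout along a map $f\colon A\to B$,
\begin{equation}\label{square}
\begin{tikzcd}
A \arrow[r,"f"] \arrow[d,hook] & B \arrow[d,hook]\\
X \arrow[r,"f"] & Y,
\end{tikzcd}
\end{equation}
has vertex set $U\sqcup B$, and $f$ extends to $X$ by the identity on $U$. The edges of $Y$ are the edges of $B$ and the images of the edges of $X$. In particular, $U$ and $B$ are induced subgraphs of $Y$, and an edge from $u\in U$ into $B$ is the image of an edge from $u$ into $A$.

\subsection*{Path homology and prisms}

For a set $X$, let $C_n(X)$ be the free $R$-module on all tuples $x_0\cdots x_n$ in $X$, modulo the \emph{degenerate} tuples, namely those with two equal consecutive entries. With
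\[
\bd(x_0\cdots x_n)=\sum_{i=0}^n(-1)^i\,x_0\cdots\widehat{x_i}\cdots x_n
\]
and $C_{-1}(X)=0$, this is a chain complex. Every function between sets induces a chain map, which we denote by the same letter.

\begin{definition}
Let $X$ be a digraph. A chain in $C(X)$ is \emph{allowed} if it is a linear combination of paths. The allowed chains with allowed boundary form a subcomplex $\Omega(X)$, whose homology $H_*(X)$ is the \emph{path homology} of $X$.
\end{definition}

Digraph maps preserve allowed chains, so $\Omega$ and $H_*$ are functors. A \emph{homology isomorphism} is a map inverted by $H_*$. Since the non-degenerate tuples are a basis of $C(X)$, every induced subgraph $A\subseteq X$ satisfies
\begin{equation}\label{intersection}
\Omega(A)=\Omega(X)\cap C(A).
\end{equation}

The next lemma is the classical prism identity (cf.~\cite[Thm.~2.10]{Hatcher}).

\begin{lemma}\label{prism}
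For any functions $\varphi,\psi\colon X\to Y$, the formula
\[
P(x_0\cdots x_n)=\sum_{i=0}^n(-1)^i\,\varphi x_0\cdots\varphi x_i\;\psi x_i\cdots\psi x_n
\]
defines linear maps $P\colon C_n(X)\to C_{n+1}(Y)$ with $\bd P+P\bd=\psi-\varphi$.
\end{lemma}

\begin{proof}
If $x_j=x_{j+1}$, then every summand is degenerate, so $P$ is well defined. Put $T_i=\varphi x_0\cdots\varphi x_{i-1}\,\psi x_i\cdots\psi x_n$. In the boundary of the $i$-th summand, deleting $\varphi x_i$ and deleting $\psi x_i$ contribute $T_i-T_{i+1}$. These contributions add up to $T_0-T_{n+1}=(\psi-\varphi)(x_0\cdots x_n)$. Deleting the entry that comes from $x_j$ has sign $(-1)^{i+j}$ for $j<i$ and $(-1)^{i+j+1}$ for $j>i$. These are exactly the terms of $P\bd(x_0\cdots x_n)$, with the opposite signs.
\end{proof}

\begin{corollary}[{\cite[Thm.~3.3]{GLMY14}}]\label{homotopy}
Digraph maps $\varphi,\psi\colon X\to Y$ with $\varphi x\to\psi x$ for all $x$ induce the same map on path homology.
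\end{corollary}

\begin{proof}
Here $P$ preserves allowed chains. For $\omega\in\Omega(X)$, both $P\omega$ and $\bd P\omega=\psi\omega-\varphi\omega-P\bd\omega$ are therefore allowed, so $P$ restricts to a chain homotopy on $\Omega$.
\end{proof}

\subsection*{Cofibration categories}

We use the same axioms as \cite{CDKOSW}.

\begin{definition}\label{axioms}
Consider a category with two classes of maps, called \emph{cofibrations} and \emph{weak equivalences}, and call a cofibration \emph{acyclic} if it lies in both. These data form a \emph{cofibration category} if:
\begin{itemize}
\item[(C1)] both classes contain the identities and are closed under composition;
\item[(C2)] whenever $gf$ and $hg$ are weak equivalences, so are $f$, $g$, $h$, and $hgf$;
\item[(C3)] there is an initial object, and every map out of it is a cofibration;
\item[(C4)] pushouts along cofibrations exist, and cofibrations and acyclic cofibrations are stable under pushout;
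\item[(C5)] every codiagonal $X\sqcup X\to X$ is a cofibration followed by a weak equivalence;
\item[(C6)] small coproducts exist;
\item[(C7)] cofibrations and acyclic cofibrations are closed under transfinite composition.
\end{itemize}
\end{definition}

\section{Cofibrations of digraphs}\label{sec:cof}

In this section, we express the cofibrations of \cite{CDKOSW} by an inequality between distances. From it we read off two facts needed for excision (Lemma~\ref{local}) and the closure properties required by the axioms.

\subsection*{Gates and projections}

Call an induced subgraph $A\subseteq X$ \emph{closed} if every edge that starts in $A$ ends in $A$. A path that enters a closed subgraph stays in it, so distances between vertices of $A$ are the same in $A$ and in $X$.

\begin{definition}\label{cofibration}
A \emph{cofibration} is, up to isomorphism, the inclusion of a closed subgraph $A\subseteq X$ such that every vertex $x$ with a path to $A$ has a \emph{gate}, that is, a vertex $\pi x\in A$ with
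\begin{equation}\label{gate}
d(x,a)\ \ge\ d(x,\pi x)+d(\pi x,a)\qquad\text{for all }a\in A.
\end{equation}
\end{definition}

Inequality \eqref{gate} is vacuous if $d(x,a)=\infty$, and otherwise says that some shortest path from $x$ to $a$ passes through $\pi x$. A choice of gates is thus precisely a \emph{projecting decomposition} in the sense of \cite{CDKOSW}, and Definition~\ref{cofibration} agrees with the definition given there.

If $x$ has no path to $A$, then any choice of $\pi x\in A$ satisfies \eqref{gate}. Hence a non-empty closed subgraph $A\subseteq X$ is a cofibration if and only if there is a function $\pi\colon X\to A$ satisfying \eqref{gate} for all $x$. We call such a function a \emph{projection}. Taking $x=a$ shows that it fixes $A$ pointwise.

\begin{lemma}\label{local}
Let $\pi\colon X\to A$ be a projection, and let $u$ be a vertex outside $A$.
\begin{itemize}
\item[(a)] If $u\to a$ with $a\in A$, then $a=\pi u$.
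\item[(b)] If $u\to v\to\pi v$ and $\pi u\ne\pi v$, then $u\to\pi u\to\pi v$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $d(u,\pi u)\ge1$. In (a), \eqref{gate} gives $1\ge d(u,\pi u)+d(\pi u,a)$, so the last term is $0$. In (b), it gives $2\ge d(u,\pi u)+d(\pi u,\pi v)$, and both terms are positive, so both equal $1$.
\end{proof}

\subsection*{Closure properties}

\begin{proposition}\label{composition}
Identities and the maps $\varnothing\to X$ are cofibrations. Cofibrations are closed under composition and transfinite composition.
\end{proposition}

\begin{proof}
The first claim is clear. If $A\subseteq X$ and $X\subseteq Y$ are cofibrations, then $A$ is closed in $Y$. We may assume $A\ne\varnothing$ and choose projections $\pi\colon X\to A$ and $\sigma\colon Y\to X$. Applying \eqref{gate} twice and then the triangle inequality gives
\[
d(y,a)\ge d(y,\sigma y)+d(\sigma y,\pi\sigma y)+d(\pi\sigma y,a)\ge d(y,\pi\sigma y)+d(\pi\sigma y,a),
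\]
so $\pi\sigma$ is a projection.

Given a transfinite sequence of cofibrations $X_0\to X_1\to\cdots$, we show by induction on $\beta$ that $X_\alpha\to X_\beta$ is a cofibration for all $\alpha\le\beta$. Successor stages were just treated. At a limit stage, $X_\beta$ is the union of the $X_\gamma$ with $\gamma<\beta$. Every edge lies in one of these subgraphs, so by the induction hypothesis each of them is closed in $X_\beta$. For $\alpha<\beta$, a vertex with a path to $X_\alpha$ lies in some $X_\gamma$ with $\alpha\le\gamma<\beta$. As $X_\gamma$ is closed, its gate for $X_\alpha\subseteq X_\gamma$ is also a gate for $X_\alpha\subseteq X_\beta$.
\end{proof}

\begin{proposition}\label{pushout}
If $A\subseteq X$ is a cofibration in the pushout \eqref{square}, then so is $B\subseteq Y$. If $\pi\colon X\to A$ is a projection, then so is the function $\pi'\colon Y\to B$ given by $f\pi$ on $U$ and by the identity on $B$.
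\end{proposition}

\begin{proof}
By the description of the edges of $Y$, the subgraph $B$ is closed. If $A=\varnothing$, no vertex outside $B$ has a path to $B$, and we are done. Otherwise it suffices to check \eqref{gate} for $\pi'$ at $u\in U$ and $b\in B$ with $d_Y(u,b)<\infty$. Take a shortest path from $u$ to $b$. Up to its first vertex in $B$, it is the image of a path in $X$ from $u$ to some $a\in A$. Hence
\begin{align*}
d_Y(u,b)&\ge d_X(u,a)+d_Y(fa,b)\\
&\ge d_X(u,\pi u)+d_X(\pi u,a)+d_Y(fa,b)\ \ge\ d_Y(u,f\pi u)+d_Y(f\pi u,b).\qedhere
\end{align*}
\end{proof}

\section{Excision}\label{sec:exc}

We now prove excision, at the level of chain complexes. After stating it, we establish two lemmas about the prism of a projection, and then use them to invert the excision map.

\subsection*{Statement of excision}

\begin{theorem}\label{excision}
If $A\subseteq X$ is a cofibration in the pushout \eqref{square}, then $f$ induces an isomorphism of chain complexes
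\[
\Omega(X)/\Omega(A)\ \xrightarrow{\ \cong\ }\ \Omega(Y)/\Omega(B).
\]
\end{theorem}

If $A=\varnothing$, then $Y=X\sqcup B$. Every path lies in one of the two summands, so $\Omega(Y)=\Omega(X)\oplus\Omega(B)$ and the theorem holds. For the rest of the section, we assume $A\ne\varnothing$ and fix a projection $\pi\colon X\to A$.

\subsection*{The prism of a projection}

Regard $\pi$ as a function $X\to X$, and let $P$ be the prism of Lemma~\ref{prism} from the identity to $\pi$:
\begin{equation}\label{P}
P(x_0\cdots x_n)=\sum_{i=0}^n(-1)^i\,x_0\cdots x_i\;\pi x_i\cdots\pi x_n,
\qquad \bd P+P\bd=\pi-\id .
\end{equation}
Let $\rho\colon C(X)\to C(U)\subseteq C(X)$ be the linear map that fixes the tuples lying in $U$ and sends all other tuples to zero. It need not commute with $\bd$.

\begin{lemma}\label{reconstruct}
Every $\omega\in\Omega(X)$ satisfies $\omega=\pi\omega-\bd P\rho\omega-P\rho\bd\omega$.
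\end{lemma}

\begin{proof}
Let $x_0\cdots x_n$ be a path that meets $A$, and let $x_k$ be its first vertex in $A$. For $i\ge k$ we have $x_i\in A$, so the $i$-th summand in \eqref{P} has the equal consecutive entries $x_i$ and $\pi x_i$. For $i<k$, it has the consecutive entries $\pi x_{k-1}$ and $\pi x_k$, which both equal $x_k$ by Lemma~\ref{local}(a). So $P$ vanishes on this path.

It follows that $P=P\rho$ on allowed chains. As $\omega$ and $\bd\omega$ are allowed, we may substitute this into $\omega=\pi\omega-\bd P\omega-P\bd\omega$.
\end{proof}

\begin{lemma}\label{allowed}
If $x=x_0\cdots x_n$ is a path in $U$ with $x_n\to\pi x_n$, then $Px$ and $\pi x$ are allowed.
\end{lemma}

\begin{proof}
Fix $i$, and consider the tuples $\pi x_i\cdots\pi x_n$ and $x_0\cdots x_i\,\pi x_i\cdots\pi x_n$. If the first is degenerate, both are zero. If not, then Lemma~\ref{local}(b), applied for $j=n-1,\dots,i$ in turn, gives $x_j\to\pi x_j\to\pi x_{j+1}$, so both are paths. This covers every summand of $Px$ and, for $i=0$, the tuple $\pi x$.
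\end{proof}

\subsection*{Proof of excision}

By Proposition~\ref{pushout}, the cofibration $B\subseteq Y$ has the projection $\pi'$. Let $P'$ and $\rho'\colon C(Y)\to C(U)$ be its associated operators. Since $f$ is the identity on $U$ and carries $A$ into $B$, we have
\begin{equation}\label{natural}
\rho'f=\rho\ \text{ on }C(X),\qquad f\pi=\pi'\ \text{ and }\ fP=P'\ \text{ on }C(U).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{excision}]
Viewing $C(U)$ inside $C(X)$, define linear maps $g\colon C_n(Y)\to C_n(X)$ by
\[
g=\pi\rho'-\bd P\rho'-P\rho'\bd .
\]
Put $\delta=\bd\rho'-\rho'\bd\colon C_n(Y)\to C_{n-1}(U)$. From $\pi-\bd P=\id+P\bd$ and from $\bd^2=0$, respectively, we obtain
\begin{equation}\label{g}
g=\rho'+P\delta,\qquad \bd g=g\bd+\pi\delta .
\end{equation}

We first show that $g$ carries $\Omega(Y)$ into $\Omega(X)$. Let $y=y_0\cdots y_n$ be a path in $Y$. Its entries in $B$ form a final segment. If there are none, or at least two, or if $n=0$, then $\delta y=0$. In the remaining case $\delta y=\pm\,y_0\cdots y_{n-1}$. The edge $y_{n-1}\to y_n$ is then the image of an edge from $y_{n-1}$ into $A$, so $y_{n-1}\to\pi y_{n-1}$ by Lemma~\ref{local}(a). By Lemma~\ref{allowed}, therefore, $P\delta$ and $\pi\delta$ preserve allowed chains. So does $\rho'$. For $\omega\in\Omega(Y)$, the equations \eqref{g} now show that $g\omega$ and $\bd g\omega$ are allowed, as required.

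Since $\rho'$ vanishes on the subcomplex $C(B)$, so does $g$. Hence $g$ induces linear maps $\Omega_n(Y)/\Omega_n(B)\to\Omega_n(X)/\Omega_n(A)$. By \eqref{natural},
\[
gf=\pi\rho-\bd P\rho-P\rho\bd,\qquad fg=\pi'\rho'-\bd P'\rho'-P'\rho'\bd .
\]
Applying Lemma~\ref{reconstruct} to both cofibrations, we find for $\omega\in\Omega(X)$ and $\omega'\in\Omega(Y)$ that
\[
gf\omega-\omega=\pi(\rho\omega-\omega)\in C(A),\qquad
fg\omega'-\omega'=\pi'(\rho'\omega'-\omega')\in C(B).
\]
By \eqref{intersection}, these differences lie in $\Omega(A)$ and $\Omega(B)$. Thus the chain map induced by $f$ is inverted by $g$ in every degree.
\end{proof}

\begin{example}
Let $X$ be the square with edges $u\to v\to b$ and $u\to a\to b$, and collapse the edge $A=\{a\to b\}$ to a point $*$. Then $Y$ is a triangle, and $\Omega_2(Y)$ is generated by $uv{*}$. We have $\delta(uv{*})=-uv$, so $g(uv{*})=-P(uv)=uvb-uab$. This is the usual generator of $\Omega_2(X)$.
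\end{example}

\section{Main theorem}\label{sec:main}

We can now assemble the result.

\begin{theorem}\label{main}
Let $R$ be any ring. With the cofibrations of Definition~\ref{cofibration}, and with the maps inducing isomorphisms on path homology over $R$ as weak equivalences, $\DiGraph$ is a cofibration category.
\end{theorem}

The one construction still needed is a cylinder.

\begin{proposition}\label{cylinder}
Every codiagonal $X\sqcup X\to X$ is a cofibration followed by a homology isomorphism.
\end{proposition}

\begin{proof}
As in \cite{CDKOSW}, let $J$ be the digraph
\[
-2\ \longleftarrow\ -1\ \longrightarrow\ 0\ \longleftarrow\ 1\ \longrightarrow\ 2 .
\]
The box product $X\gtimes J$ has vertices $(x,j)$, with edges $(x,j)\to(x',j)$ for $x\to x'$ and $(x,j)\to(x,j')$ for $j\to j'$. Distances in it are the sums of the distances in the two coordinates. The vertices $(x,\pm2)$ span a closed copy of $X\sqcup X$, and the codiagonal is its inclusion followed by the map $q(x,j)=x$. The inclusion is a cofibration: $(x,\pm1)$ and $(x,\pm2)$ have the gate $(x,\pm2)$, while $(x,0)$ has no path to $X\sqcup X$.

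The map $q$ has the section $s(x)=(x,0)$. Let $r$ be the endomorphism of $X\gtimes J$ that sends $(x,\pm2)$ to $(x,\pm1)$ and fixes all other vertices. For every vertex $z$ we have $rz\to z$ and $rz\to sqz$. By Corollary~\ref{homotopy}, $sq$ induces the identity on homology, so $q$ is a homology isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We go through Definition~\ref{axioms}.
\begin{itemize}
\item[(C1)] For cofibrations, this is Proposition~\ref{composition}. For weak equivalences, it holds because $H_*$ is a functor.
\item[(C2)] Isomorphisms have this property, hence so do the maps inverted by $H_*$.
\item[(C3)] The empty digraph is initial, and Proposition~\ref{composition} applies.
\item[(C4)] Pushouts exist, and cofibrations are stable under them by Proposition~\ref{pushout}. By the long exact homology sequence, a cofibration $A\subseteq X$ is acyclic if and only if $\Omega(X)/\Omega(A)$ has zero homology. This condition is stable under pushout by Theorem~\ref{excision}.
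\item[(C5)] See Proposition~\ref{cylinder}.
\item[(C6)] Coproducts are disjoint unions.
\item[(C7)] For cofibrations, this is Proposition~\ref{composition}. Given a transfinite sequence of acyclic cofibrations, we show by induction that each $X_0\to X_\beta$ is a homology isomorphism. Successor stages follow from (C1). At a limit stage, \eqref{intersection} gives $\Omega(X_\beta)=\bigcup_{\gamma<\beta}\Omega(X_\gamma)$, because a chain involves only finitely many vertices. Homology commutes with directed unions, which completes the induction.\qedhere
\end{itemize}
\end{proof}

\end{document}
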